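\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ssql}{\mathrm{ssql}}
\newcommand{\scl}{\mathrm{scl}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Wg}{\mathrm{Wg}}
\newcommand{\Tr}{\mathrm{Tr}}

\title{Stable Square Length and the Fourier Coefficients of Generic Words in Unitary, Orthogonal and Symplectic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the stable square length of a random word of length \(n\) in a free group of rank \(r\geq 2\): it is asymptotic to \(n\log(2r-1)/(3\log n)\).

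We show that when such a word is evaluated on Haar-distributed unitary, orthogonal or symplectic matrices, the expected value of every stable irreducible character decays as a power of its dimension, with exponent at least \(1-o(1)\) times the stable square length.  This proves the decay bound conjectured by Puder and Shomroni for generic words, up to the factor \(1-o(1)\).  The best exponent previously known for generic words was \(r-1\), in the unitary case.

For the unitary groups and generic words in the commutator subgroup, we obtain the conjectured equality up to a factor \(1+o(1)\).
\end{abstract}

\section{Introduction}

A word \(w\) in the free group \(F\) on \(r\) generators defines a random element of any compact group, obtained by substituting independent Haar-distributed elements for the generators.  For large unitary matrices, the limiting spectral distribution is the same for all \(w\neq 1\) \cite{Voiculescu}, and the limiting fluctuations are the same for all \(w\) which are not proper powers \cite{Radulescu, MSS}.  Finer properties of the word appear in the rate of convergence.  If \(\psi\) is a stable irreducible character (Definition~\ref{definition: stable}), its expected value is of order \((\dim\psi)^{-\beta(w,\psi)}\) for some exponent \(\beta(w,\psi)\).  Magee and Puder \cite{MP1} proved that the infimum of this exponent over the nontrivial polynomial characters of the unitary groups is \(2\,\scl(w)\), twice the stable commutator length.

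The other characters of the unitary groups involve surfaces bounded by powers of both \(w\) and \(w^{-1}\), and those of the orthogonal and symplectic groups involve nonorientable surfaces \cite{MP2}.  The corresponding invariant is the stable square length \(\ssql(w)\), introduced by Wilton \cite{Wilton}.  Puder and Shomroni \cite{PS} conjecture that
\begin{equation}
\label{formula: conjecture}
\inf_{\psi}\beta(w,\psi)=\ssql(w)\textrm{,}
\end{equation}
where \(\psi\) runs over the nontrivial stable irreducible characters of any one of the families \(\mathrm{U}(N)\), \(\mathrm{O}(N)\), \(\mathrm{Sp}(N)\).  In the unitary case, Magee and de la Salle \cite{MdlS} showed that \(\beta(w,\psi)\geq 1/6\) if \(w\neq 1\) is not a proper power.  Ta Shma \cite{TaShma} improved this to \(1\), and to \(r-1\) for a generic word.  The method of \cite{TaShma} also bounds the stable primitivity rank, which is at most \(r-1\) for a nonprimitive word, so it cannot give a larger exponent.

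In this paper we show that both sides of (\ref{formula: conjecture}) grow with the length of a generic word.  For a uniformly random cyclically reduced word of length \(n\), with probability tending to \(1\),
\begin{equation}
\label{formula: introduction}
\begin{split}
\ssql(w)&=\frac{n\log(2r-1)}{3\log n}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right)\textrm{,}\\
\inf_{\psi}\beta(w,\psi)&\geq\left(1-O\left(\frac{\log\log n}{\log n}\right)\right)\ssql(w)\textrm{,}
\end{split}
\end{equation}
for all three families of groups (Theorem~\ref{theorem: generic}).  If the word is conditioned to lie in the commutator subgroup, then in the unitary case the ratio of the two sides of (\ref{formula: conjecture}) tends to \(1\) (Theorem~\ref{theorem: commutator}).

These results fall short of (\ref{formula: conjecture}) in two respects.  We do not remove the error factor, and we do not bound \(\inf_{\psi}\beta(w,\psi)\) from above for words outside the commutator subgroup, or for the orthogonal and symplectic groups.

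The closest earlier work on the topological side is that of Calegari and Walker \cite{CW}, who proved that \(\scl(w)\sim n\log(2r-1)/(6\log n)\) for a random word in the commutator subgroup.  We take two ideas from them: bounding the average length of an edge by means of combs, and building surfaces from tripods whose edges have half the length of a typical longest repeated subword.  A generic word has infinite stable commutator length, however, and their theorem gives neither inequality in the first line of (\ref{formula: introduction}).  For the lower bound, we must allow nonorientable surfaces.  For the upper bound, the tripods do not fit together exactly, and we may not close up what is left over in an arbitrary way, since the surface must be essential.  We complete it using only vertices of valence at most \(3\), which requires an exact solution of the gluing equations.

Section~\ref{section: preliminaries} contains the definitions and the results we quote.  In Section~\ref{section: expansion}, we bound the expected value of a character in terms of surfaces in which no letter is glued to a copy of itself.  For the unitary groups this reduction is due to Magee \cite{Magee} and Magee and de la Salle \cite{MdlS}; we give a proof which covers the three families at once.  The lower bound on the complexity of these surfaces is proven in Section~\ref{section: combs}, and the matching construction is given in Section~\ref{section: triangles}.  The theorems and some examples are in Section~\ref{section: generic}.

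\section{Preliminaries}
\label{section: preliminaries}

Throughout, \(r\geq 2\) is fixed and \(q:=2r-1\).  A {\em letter} is a generator of \(F\) or the inverse of one.  We write
\[L_{n}:=\frac{n\log q}{3\log n}\textrm{,}\qquad\theta_{n}:=\frac{\log\log n}{\log n}\textrm{.}\]
In estimates as \(n\rightarrow\infty\), constants depend only on \(r\).  In estimates as \(N\rightarrow\infty\), they may depend on the word and the character.

\subsection{Pairings and surfaces}

\begin{definition}
A {\em pairing} is a partition into blocks of size \(2\).  If \(\pi\) and \(\rho\) are pairings of a set with \(2k\) elements, we denote the number of blocks of their join by \(\#(\pi\vee\rho)\), and let
\[\dist(\pi,\rho):=k-\#(\pi\vee\rho)\textrm{.}\]
\end{definition}

This is the least number of transpositions needed to transform \(\pi\) into \(\rho\), so it is a metric (see \cite{CS}).

\begin{definition}
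Let \(w\) be a cyclically reduced word of length \(n\geq 2\), and let \(C\) be the cycle with \(n\) edges which spells \(w\).  Each edge is labelled by a generator, and directed according to the sign of its exponent.

A {\em gluing of degree \(d\)} consists of a \(d\)-sheeted covering \(\hat{C}\rightarrow C\), not necessarily connected, and a pairing of the \(dn\) edges of \(\hat{C}\) in which paired edges have the same label.  Identifying paired edges, respecting their directions, gives a labelled graph \(\Gamma\).  The gluing is {\em reduced} if no two paired edges lie over the same edge of \(C\).
\end{definition}

Attaching a disc to \(\Gamma\) along each circle of \(\hat{C}\) gives a closed surface, which need not be connected or orientable.  There are two pairings on the \(2dn\) ends of edges of \(\hat{C}\): the pairing \(\alpha\) of ends which are identified, and the pairing \(\sigma\) of ends which meet at a vertex of \(\hat{C}\).  The vertices of \(\Gamma\) are the blocks of \(\alpha\vee\sigma\), so
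\begin{equation}
\label{formula: chi}
\chi(\Gamma)=\#(\alpha\vee\sigma)-dn/2\textrm{.}
\end{equation}
Since \(w\) is cyclically reduced, \(\Gamma\) has no vertex of valence \(1\).

\begin{definition}
Let \(\overline{\Gamma}\) be the graph obtained from \(\Gamma\) by Stallings folding.  A gluing is {\em essential} if the fundamental group of each component of \(\Gamma\) injects into \(F\), and the map \(\hat{C}\rightarrow\overline{\Gamma}\times C\) is injective.  We define
\[\ssql(w):=\inf_{\textrm{essential}}\frac{-\chi(\Gamma)}{d}\textrm{,}\qquad\kappa(w):=\inf_{\textrm{reduced}}\frac{-\chi(\Gamma)}{d}\textrm{,}\]
where the infima are over gluings of all degrees \(d\geq 1\).
\end{definition}

The {\em stable square length} \(\ssql(w)\) is \(1-\sigma_{+}(X)\), where \(\sigma_{+}(X)\) is Wilton's maximal surface curvature of the presentation complex \(X\) of the one-relator group defined by \(w\) \cite{Wilton, PS}.  We use the definition only through the following lemma.

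\begin{lemma}
\label{lemma: essential}
We have \(\kappa(w)\leq\ssql(w)\).  A reduced gluing in which every vertex of \(\Gamma\) has valence at most \(3\) is essential.
\end{lemma}
\begin{proof}
Two paired edges lying over the same edge of \(C\) have the same image in \(\overline{\Gamma}\times C\), so an essential gluing is reduced.

At a vertex of valence at most \(3\), any two outgoing edges are consecutive on \(\hat{C}\), so they read different letters.  If all vertices are of this kind, then \(\Gamma=\overline{\Gamma}\), and the fundamental groups of its components inject into \(F\).  If the gluing is also reduced, then distinct edges of \(\hat{C}\) have distinct images in \(\Gamma\times C\).  The same is true of vertices, since the image of a vertex determines the image of the edge which follows it.
\end{proof}

We will need a way to refer to subwords of both \(w\) and \(w^{-1}\).

\begin{definition}
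A {\em cursor} is a vertex of \(C\) together with one of the two directions around \(C\).  There are \(2n\) cursors.  A cursor \(a\) {\em reads} an infinite periodic reduced word, whose first letter we denote by \(a^{\circ}\).  We write \(a+k\) for the cursor \(k\) steps further in the same direction, and \(\bar{a}\) for the cursor at the same vertex with the opposite direction.  Two cursors {\em agree on \(k\) letters} if the words they read have the same first \(k\) letters.
\end{definition}

We note that \(a^{\circ}\neq\bar{a}^{\circ}\).  By periodicity, if \(a\) and \(b\) read the same infinite word, then so do \(\bar{a}\) and \(\bar{b}\).

\subsection{Stable characters}

Let \(G\) be \(\mathrm{U}(N)\), \(\mathrm{O}(N)\) or \(\mathrm{Sp}(N)\), acting on \(V=\mathbb{C}^{D}\), where \(D=N\), \(N\) or \(2N\) respectively.  We consider tensor products whose factors, or {\em legs}, are copies of \(V\) and \(V^{\ast}\).  A pair of legs \(V\otimes V^{\ast}\) carries an invariant tensor, the identity.  In the orthogonal and symplectic cases, so do \(V\otimes V\) and \(V^{\ast}\otimes V^{\ast}\), namely the matrix of the invariant form.  Each of these is a signed permutation matrix.  We consider only pairings \(\pi\) of legs in which each pair carries an invariant, and let \(\delta_{\pi}\) be the product of these invariants.  The \(\delta_{\pi}\) span the invariant tensors \cite{GW}.  A tensor is {\em traceless} if its contraction with the invariant on any pair of legs vanishes.

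\begin{definition}
\label{definition: stable}
The {\em stable irreducible characters} of \(\mathrm{O}(N)\) and \(\mathrm{Sp}(N)\) are the sequences of irreducible characters indexed by a fixed integer partition \(\lambda\), and those of \(\mathrm{U}(N)\) are indexed by a fixed pair \((\lambda^{+},\lambda^{-})\).  The {\em degree} \(d\) of the character is \(|\lambda|\) or \(|\lambda^{+}|+|\lambda^{-}|\).  For such a character \(\psi\) with \(d\geq 1\), and independent Haar-distributed \(g_{1},\ldots,g_{r}\in G\), we let
\[\mathbb{E}_{w}[\psi]:=\mathbb{E}\left[\psi(w(g_{1},\ldots,g_{r}))\right]\textrm{,}\qquad\beta(w,\psi):=\sup\left\{b:\mathbb{E}_{w}[\psi]=O\left((\dim\psi)^{-b}\right)\right\}\textrm{.}\]
\end{definition}

We use two classical facts \cite{GW, Koike}.  A stable irreducible character of degree \(d\) has dimension of order \(N^{d}\).  It is the character of a subrepresentation of the traceless tensors in \(V^{\otimes d}\), or in \(V^{\otimes|\lambda^{+}|}\otimes(V^{\ast})^{\otimes|\lambda^{-}|}\) in the unitary case.

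The next estimate is from \cite{CS}.

\begin{lemma}[Collins, \'{S}niady]
\label{lemma: Weingarten}
For \(2k\) legs and large \(N\), the Gram matrix \(\langle\delta_{\pi},\delta_{\rho}\rangle\) is invertible, and its inverse satisfies
\[\Wg(\pi,\rho)=O\left(N^{-k-\dist(\pi,\rho)}\right)\textrm{.}\]
The Haar average of the action of \(G\) on these legs is \(\sum_{\pi,\rho}\Wg(\pi,\rho)\,\delta_{\pi}\delta_{\rho}^{\ast}\).
\end{lemma}
\begin{proof}
Each block of \(\pi\vee\rho\) contributes a factor \(\pm D\), so \(\langle\delta_{\pi},\delta_{\rho}\rangle=\pm D^{k-\dist(\pi,\rho)}\), with the positive sign on the diagonal.  We expand the inverse as a Neumann series about the diagonal.  A term with \(j\) off-diagonal steps from \(\pi\) to \(\rho\) has absolute value at most \(D^{-k-\max(j,\dist(\pi,\rho))}\), by the triangle inequality.  This gives the estimate.  The Haar average is the orthogonal projection onto the span of the \(\delta_{\pi}\), which gives the formula.
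\end{proof}

\subsection{Random words}

\begin{definition}
In the {\em uniform model}, \(w\) is uniformly distributed among the cyclically reduced words of length \(n\).  In the {\em commutator model}, \(n\) is even and \(w\) is uniformly distributed among those which lie in \([F,F]\).
\end{definition}

A uniformly random reduced word is a stationary Markov chain, in which each letter after the first is chosen uniformly from \(q\) possibilities.  It is cyclically reduced with probability at least \(1-1/q\).

For the commutator model we quote the local limit theorem of Sharp \cite{Sharp}.  It implies that a uniformly random reduced word of length \(n\) has any given image in \(F/[F,F]\) with probability \(O(n^{-r/2})\), uniformly in the image, and that the number \(R_{n}\) of reduced words of even length \(n\) in \([F,F]\) is asymptotic to a positive constant times \(q^{n}n^{-r/2}\).  At most \(qR_{n-2}\) of these are not cyclically reduced.  Hence the cyclically reduced ones make up a proportion at least \(1-1/q-o(1)\).

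\section{Topological Expansion}
\label{section: expansion}

The bound in this section holds for every word.

\begin{proposition}
\label{proposition: expansion}
Let \(w\) be cyclically reduced of length \(n\geq 2\), and let \(\psi\) be a nontrivial stable irreducible character of \(\mathrm{U}(N)\), \(\mathrm{O}(N)\) or \(\mathrm{Sp}(N)\).  Then \(\beta(w,\psi)\geq\kappa(w)\).
\end{proposition}
\begin{proof}
Let \(d\) be the degree of \(\psi\), and let \(P\) be the orthogonal projection onto a space of traceless tensors with character \(\psi\).  We regard \(P\) as an invariant tensor with \(d\) legs on each of two sides, so that
\[P=\sum_{\sigma,\tau}\langle\delta_{\sigma},P\rangle\,\Wg(\sigma,\tau)\,\delta_{\tau}\textrm{.}\]
Since \(P\) is self-adjoint with traceless image, contracting two legs on the same side of \(P\) gives zero.  Thus only those \(\sigma\) contribute in which every pair joins the two sides.  For these, \(\delta_{\sigma}\) is a unitary operator, so \(|\langle\delta_{\sigma},P\rangle|\leq D^{d}\).  By Lemma~\ref{lemma: Weingarten}, the coefficient of the term indexed by \((\sigma,\tau)\) is \(O(N^{-\dist(\sigma,\tau)})\).

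Let \(A_{1},\ldots,A_{n}\) be the operators by which the successive letters of \(w\) act on the \(d\) legs.  They commute with \(P\), so
\[\psi(w(g_{1},\ldots,g_{r}))=\Tr(PA_{1}PA_{2}\cdots PA_{n})\textrm{.}\]
We picture \(d\) strands along each edge of \(C\), and a copy of \(P\) at each vertex.  Each strand has one leg at its initial end and one at its terminal end, with respect to the direction of the edge.  (The action of \(g^{-1}\) on \(V\) is the transpose of the action of \(g\) on \(V^{\ast}\).)

For each generator \(x\), we integrate over the corresponding matrix using Lemma~\ref{lemma: Weingarten}.  This gives a sum over a pairing \(\pi_{x}\) of the initial legs and a pairing \(\rho_{x}\) of the terminal legs of the strands labelled \(x\).  (If there are no such pairings, the integral is zero.)  If \(\pi_{x}\) pairs two strands on the same edge of \(C\), then it contracts two legs on the same side of a copy of \(P\), and the term vanishes.  We discard these terms, and then expand the copy of \(P\) at each vertex \(i\) in terms indexed by \((\sigma_{i},\tau_{i})\).

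Fix one of the resulting terms, whose number does not depend on \(N\).  On the set of all \(2dn\) legs, let \(\gamma\) be the pairing formed by the \(\pi_{x}\) and \(\rho_{x}\), and let \(\alpha\) be the pairing which uses \(\pi_{x}\) at both ends of the strands.  Let \(\sigma\) and \(\tau\) be formed by the \(\sigma_{i}\) and the \(\tau_{i}\).  The contraction of the invariant tensors is \(\pm D^{\#(\gamma\vee\tau)}\), so the term is \(O(N^{e})\), where
\[e=\#(\gamma\vee\tau)-dn/2-\dist(\alpha,\gamma)-\dist(\sigma,\tau)\leq\#(\alpha\vee\sigma)-dn/2\]
by the triangle inequality.

The pairing \(\sigma\) joins the strands into a \(d\)-sheeted covering of \(C\), on which the \(\pi_{x}\) define a reduced gluing.  By (\ref{formula: chi}), \(e\leq\chi(\Gamma)\leq-d\kappa(w)\).  Since \(\dim\psi\) is of order \(N^{d}\), the result follows.
\end{proof}

\section{Combs}
\label{section: combs}

In this section we bound \(\kappa(w)\) from below.  As in \cite{CW}, we follow a boundary circle through a trivalent graph, and add up the lengths of the edges which we traverse and of the edges which branch off.  The subwords involved may overlap in \(C\).  We deal with this by stopping as soon as two of them come close.

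Let \(K:=\lceil\log n\rceil\), and let \(M\) and \(H\) be the least integers with
\[q^{M}\geq n(\log n)^{3}\textrm{,}\qquad q^{H}\geq(\log n)^{10+r}\textrm{.}\]
Two cursors are {\em near} if their vertices are within distance \(10KM\) in \(C\).  We assume that \(n\) is large.

\begin{definition}
A {\em comb} of size \(s\), where \(1\leq s\leq K\), consists of cursors \(a,b_{1},\ldots,b_{s}\) and integers \(k_{1},\ldots,k_{s},l_{1},\ldots,l_{s-1}\in[0,M]\).  We let \(a_{j}:=a+k_{1}+\cdots+k_{j-1}\), and require that:
\begin{enumerate}
\item no two of \(a,b_{1},\ldots,b_{s-1}\) are near;
\item \(a_{j}\neq b_{j}\) if \(k_{j}>0\), and \(b_{j}+k_{j}\neq\bar{b}_{j+1}\) if \(l_{j}>0\).
\end{enumerate}
The comb {\em occurs} in \(w\) if \(a_{j}\) and \(b_{j}\) agree on \(k_{j}\) letters for each \(j\leq s\), and \(b_{j}+k_{j}\) and \(\bar{b}_{j+1}\) agree on \(l_{j}\) letters for each \(j<s\).

Its {\em base} is \(a\), and its {\em length} is \(\sum k_{j}+\sum l_{j}\).  It is {\em closed} if \(b_{s}\) is near one of \(a,b_{1},\ldots,b_{s-1}\), and {\em open} otherwise.  Its {\em rank} \(m\) is \(s-1\) if it is closed and \(s\) if it is open.  It is {\em heavy} if its length is at least \(mM+H\).
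\end{definition}

\begin{lemma}
\label{lemma: occurrence}
In either model, a given comb of size \(s\) and length \(L\) occurs with probability \(O(s^{r/2}q^{-L})\).
\end{lemma}
\begin{proof}
We may assume that the comb occurs in some cyclically reduced word.  Consider the graph whose nodes are the edges of \(C\), with a link for each of the \(L\) required agreements between letters.  We claim that it is a forest.

Let \(J_{0}\) be the arc from \(a\) to \(a_{s}+k_{s}\), and for \(j\geq 1\) let \(J_{j}\) be the arc from \(b_{j}-l_{j-1}\) to \(b_{j}+k_{j}+l_{j}\), where \(l_{0}=l_{s}=0\).  Each edge of each arc supplies one end of one link.  The arcs \(J_{0},\ldots,J_{s-1}\) are disjoint, and \(J_{s}\) meets at most one of them, say \(J\).  A cycle of links must therefore have all its nodes in \(J\cap J_{s}\), and consist of links between \(J\) and \(J_{s}\).  These links come from the agreement of a single pair of distinct cursors.  If the two cursors have the same direction, the links are given by a nonzero translation of a short arc, and form no cycle.  If they have opposite directions, the links are given by a reflection which exchanges two arcs.  These two arcs have no edge in common, since their intersection would spell a nonempty reduced word equal to its own inverse.  So again there is no cycle.

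Now expose a uniformly random reduced word from left to right.  Exactly \(L\) nodes are not the first in their tree.  At each of these the letter is prescribed by an earlier one, which has conditional probability at most \(1/q\).  So the probability is at most \(q^{-L}\), and conditioning on the word being cyclically reduced changes this by a bounded factor.

For the commutator model, we note that the complement of the arcs \(J_{j}\) contains an arc of length at least \(n/(4s)\).  In the uniform model, given the letters outside this arc, it spells a uniformly random reduced word conditioned on an event of probability at least \(1/2\).  By the local limit theorem, the conditional probability that \(w\in[F,F]\) is \(O((n/s)^{-r/2})\).  We divide by the probability that \(w\in[F,F]\), which is of order \(n^{-r/2}\).
\end{proof}

\begin{lemma}
\label{lemma: rare}
In either model, the following hold with probability \(1-O(1/\log n)\):
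\begin{enumerate}
\item at most \(n/(\log n)^{2}\) cursors agree with another cursor on \(M\) letters;
\item at most \(n/(\log n)^{4}\) cursors are bases of heavy combs which occur.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma: occurrence} with \(s=1\), the expected number of cursors in the first part is \(O(n^{2}q^{-M})=O(n/(\log n)^{3})\).

The last cursor of a closed comb may be chosen in \(O((\log n)^{3})\) ways.  So the number of combs of a given size and rank \(m\) is
\[O\left((2n)^{m+1}(M+1)^{2m+1}(\log n)^{3}\right)\textrm{.}\]
Since \(q^{M}\geq 2n(M+1)^{2}\), the expected number of heavy combs which occur is
\[O\left(K\cdot nM(\log n)^{3}\cdot K^{r/2}q^{-H}\right)=O\left(n/(\log n)^{5}\right)\textrm{.}\]
Both parts now follow from Markov's inequality.
\end{proof}

\begin{proposition}
\label{proposition: lower}
In either model, with probability tending to \(1\), we have \(\kappa(w)\geq(1-O(\theta_{n}))L_{n}\).
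\end{proposition}
\begin{proof}
Let \(w\) satisfy the conclusions of Lemma~\ref{lemma: rare}, and consider any reduced gluing, of any degree \(d\).  We set aside the components of \(\Gamma\) which are circles.  In the other components we erase the vertices of valence \(2\), so that edges have integer lengths.  We then replace each vertex of valence \(v>3\) by a trivalent tree whose internal edges have length \(0\).  We take this tree to be dual to the zigzag triangulation of a \(v\)-gon, in which each corner meets at most two diagonals.

The result is a trivalent graph in the same surface, with \(3|\chi(\Gamma)|\) edges.  Each edge has two {\em sides}, which are paths in \(\hat{C}\).  We orient \(\hat{C}\) so that it reads powers of \(w\).  By our choice of triangulation, at most three sides begin at any vertex of \(\hat{C}\).

Let \(I_{j}\) be the consecutive sides on a circle of \(\hat{C}\), and let \(k_{j}\) be their lengths.  Let \(a_{j}\) be the cursor at the beginning of \(I_{j}\), and let \(b_{j}\) be the cursor at the beginning of the other side of the same edge, traversed parallel to \(I_{j}\).  These cursors agree on \(k_{j}\) letters.  Let \(l_{j}\) be the length of the third edge at the vertex between \(I_{j}\) and \(I_{j+1}\).  The sides of this edge leave the vertex at the cursors \(b_{j}+k_{j}\) and \(\bar{b}_{j+1}\), which therefore agree on \(l_{j}\) letters.  In both cases the two cursors are distinct if the length is positive, since the gluing is reduced.

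We estimate in two ways the sum, over all \(6|\chi(\Gamma)|\) sides,
\[S:=\sum_{j}\left(\min(k_{j},M)+\min(l_{j},M)\right)\textrm{.}\]
Call a side {\em long} if its length exceeds \(M\).  By the first part of Lemma~\ref{lemma: rare}, there are at most \(dn/(\log n)^{2}\) long sides, and at most \(dnM/(\log n)^{2}\) edges of \(\hat{C}\) lie on long sides or on the components we set aside.  Each edge of the trivalent graph appears twice among the \(k_{j}\) and twice among the \(l_{j}\).  Hence
\begin{equation}
\label{formula: S below}
S\geq 2dn\left(1-O(1/\log n)\right)\textrm{.}
\end{equation}

For the other estimate, we unroll each circle into a periodic sequence of sides, and cut the sequence into blocks.  A long side is a block by itself.  Starting from any other side, we take consecutive sides, which define a comb with the \(l_{j}\) replaced by \(\min(l_{j},M)\).  We end the block as soon as this comb is closed, or has size \(K\), or is followed by a long side.  The comb occurs in \(w\).

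A block of size \(s\) contributes the length of its comb, plus at most \(M\) for the final \(l_{j}\).  If the comb is not heavy, this is at most \(sM+H\) when it is closed, and at most \(sM+H+M\) when it is open.  In the open case we either spread the extra \(M\) over the \(K\) sides of the block, or charge it to the long side which follows.  A long side contributes at most \(2M\) itself.  A heavy comb contributes at most \(2KM\), and by the second part of Lemma~\ref{lemma: rare}, it can begin at no more than \(3dn/(\log n)^{4}\) of the sides.  Averaging over many periods and summing over the circles, we find that
\[S\leq 6|\chi(\Gamma)|\left(M+H+\frac{M}{K}\right)+\frac{3Mdn}{(\log n)^{2}}+\frac{6KMdn}{(\log n)^{4}}\textrm{.}\]
The last two terms are \(O(dn/\log n)\), and \(M+H+M/K=(1+O(\theta_{n}))\log n/\log q\).  Comparison with (\ref{formula: S below}) gives \(-\chi(\Gamma)/d\geq(1-O(\theta_{n}))L_{n}\).
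\end{proof}

\section{Triangles}
\label{section: triangles}

In this section we construct an essential gluing which matches the bound of Proposition~\ref{proposition: lower}.

\subsection{The gluing equations}

\begin{definition}
A {\em port} is an unordered pair of cursors \(p=\{a,b\}\) with \(a^{\circ}=b^{\circ}\) and \(\bar{a}^{\circ}\neq\bar{b}^{\circ}\).  Its {\em length} \(|p|\) is the largest \(k\) such that \(a\) and \(b\) agree on \(k\) letters, which is finite.  Its {\em mate} is the port \(p^{\ast}:=\{\overline{a+k},\overline{b+k}\}\), where \(k=|p|\).

The {\em type} of a vertex of \(C\) is the pair of letters \(\{a^{\circ},\bar{a}^{\circ}\}\) read from it.  Ports correspond to pairs of vertices whose types have exactly one letter in common.  A {\em triangle} is a set of three vertices with types \(\{x,y\}\), \(\{y,z\}\), \(\{z,x\}\), for distinct letters \(x,y,z\).  It contains three ports.  Given weights on the triangles, the {\em load} of a port is the total weight of the triangles which contain it.
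\end{definition}

We have \(p^{\ast\ast}=p\).  Also \(p^{\ast}\neq p\), since a nonempty reduced word is not its own inverse.

\begin{lemma}
\label{lemma: gluing}
Suppose that the triangles have nonnegative weights, not all zero, whose load \(t\) satisfies \(t(p)=t(p^{\ast})\) for all \(p\).  Then
\[\ssql(w)\leq\frac{n\sum_{p}t(p)}{6\sum_{p}t(p)|p|}\textrm{.}\]
\end{lemma}
\begin{proof}
The conditions define a rational polyhedral cone, so by approximation and scaling we may assume that the weights are integers.  We take the corresponding number of copies of each triangle, and match the copies of each port \(p\) with the copies of \(p^{\ast}\).  For each matched pair, with \(p=\{a,b\}\), we join the two triangles by copies of the paths of length \(|p|\) starting at \(a\) and at \(b\), and pair the corresponding edges of these paths.

Each vertex of each triangle is continued once in each direction, so the paths form a covering of \(C\), whose degree satisfies \(dn=\sum_{p}t(p)|p|\).  The gluing is reduced, since distinct cursors with the same first letter start on different edges of \(C\).  The graph \(\Gamma\) has one vertex of valence \(3\) for each copy of a triangle, and its other vertices have valence \(2\).  Thus \(-\chi(\Gamma)=\frac{1}{6}\sum_{p}t(p)\), and the gluing is essential by Lemma~\ref{lemma: essential}.
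\end{proof}

We will choose the load first, and then find weights which produce it.

\begin{definition}
A {\em flag} is a pair \((a,z)\), where \(a\) is a cursor and \(z\) is one of the \(q-1\) letters other than \(a^{\circ}\) and \(\bar{a}^{\circ}\).  For a real function \(t\) on the ports, we let \(\deg_{t}(a,z)\) be the sum of \(t\) over the ports \(\{a,b\}\) with \(\bar{b}^{\circ}=z\).

We say that \(t\) is {\em symmetric} if \(t(p)=t(p^{\ast})\) for all ports, and {\em balanced} if \(\deg_{t}(a,z)=\deg_{t}(\bar{a},z)\) for all flags.
\end{definition}

Every load is balanced, since this is true for a single triangle.

\subsection{Equidistributed words}

Let \(\ell\) be the largest integer with \(q^{2\ell}\leq n/(\log n)^{12}\), and let
\[\eta:=(\log n)^{-4}\textrm{,}\qquad\varepsilon:=(\log n)^{-2}\textrm{,}\qquad\Lambda:=\log n\textrm{,}\qquad\nu_{k}:=\frac{n}{rq^{k-1}}\textrm{.}\]
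We note that \(\ell\Lambda\eta=O(\varepsilon)\).  We write \(1\pm\eta\) for a number in \([1-\eta,1+\eta]\).

\begin{definition}
The word \(w\) is {\em equidistributed} if, for \(1\leq k\leq 2\ell+2\), each reduced word of length \(k\) is read first by \((1\pm\eta)\nu_{k}\) cursors.
\end{definition}

\begin{lemma}
\label{lemma: equidistributed}
In the uniform model, \(w\) is equidistributed with probability tending to \(1\).
\end{lemma}
\begin{proof}
It suffices to count subwords of a uniformly random reduced word.  The transition matrix of this Markov chain is symmetric, and its nontrivial eigenvalues are \(\pm 1/q\).  Fix a reduced word \(v\) of length \(k\leq 2\ell+2\leq\log n\), and divide the starting positions into classes modulo \(g:=\lceil 3\log n\rceil\).  The probability that \(v\) begins at a given position, conditional on the outcomes at the earlier positions in its class, is \((1+O(n^{-2}))\nu_{k}/(2n)\).  The count in a class is therefore stochastically bounded above and below by binomial variables with means \((1+o(\eta))\nu_{k}/(2g)\geq c(\log n)^{11}\), for some \(c>0\).  By the Chernoff bound, its relative error exceeds \(\eta/2\) with probability at most \(2\exp(-c^{\prime}(\log n)^{3})\), for some \(c^{\prime}>0\).

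We sum this over the \(g\) classes and the \(O(n)\) words \(v\).  The at most \(k\) occurrences which wrap around the end of \(w\) are negligible compared with \(\eta\nu_{k}\).  Cursors in the backward direction count the occurrences of \(v^{-1}\).
\end{proof}

For the rest of this section, \(w\) is equidistributed and \(n\) is large.  For each flag \((a,z)\), there are then \((1\pm\eta)\nu_{2}\) ports \(\{a,b\}\) with \(\bar{b}^{\circ}=z\), and \((1\pm\eta)(q-1)\nu_{\ell+2}\) of them have length \(\ell\).  Let \(T:=\Lambda/((q-1)\nu_{\ell+2})\), and define
\[t_{0}(p):=\left\{\begin{array}{ll}1/\nu_{2}+T\textrm{,}&|p|=\ell\\1/\nu_{2}\textrm{,}&\textrm{otherwise}\end{array}\right.\textrm{.}\]
This function is symmetric, and it is nearly balanced:
\begin{equation}
\label{formula: degree}
\deg_{t_{0}}(a,z)=(1\pm\eta)(1+\Lambda)\textrm{.}
\end{equation}
We will correct it on the ports of lengths \(1\) and \(2\).

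\begin{definition}
A {\em segment} of length \(k\in\{1,2\}\) is an unoriented path of \(k\) edges in \(C\), with a flag pointing into the path at each end.  If the flags are \((a,z)\) and \((\overline{a+k},z^{\prime})\), then the {\em shape} of the segment is
\[(y,z;v;y^{\prime},z^{\prime})\textrm{,}\]
where \(v\) consists of the first \(k\) letters read by \(a\), \(y=\bar{a}^{\circ}\), and \(y^{\prime}=(a+k)^{\circ}\).  We identify this shape with its reversal \((y^{\prime},z^{\prime};v^{-1};y,z)\).  The {\em conjugate} shape is \((z,y;v;z^{\prime},y^{\prime})\).  A real function on shapes is {\em odd} if it takes opposite values on conjugate shapes.
\end{definition}

Thus a shape is given by a reduced word \(v\), distinct letters \(y,z\) different from the first letter of \(v\), and distinct letters \(y^{\prime},z^{\prime}\) different from the first letter of \(v^{-1}\).  Each shape belongs to \((1\pm\eta)\nu_{k+2}\) segments, and no shape is its own conjugate.  The pairs of segments with conjugate shapes correspond bijectively to the pairs \(\{p,p^{\ast}\}\) with \(|p|\leq 2\).

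A segment of length \(2\) may be split at its middle vertex, using the same letter \(o\) for the two new flags.  The next lemma describes the odd functions which are additive under splitting.

\begin{lemma}
\label{lemma: alternating}
Let \(Y\) be an odd function such that
\begin{equation}
\label{formula: split}
Y(y,z;xx^{\prime};y^{\prime},z^{\prime})=Y(y,z;x;x^{\prime},o)+Y(x^{-1},o;x^{\prime};y^{\prime},z^{\prime})
\end{equation}
for all shapes of length \(2\) and all letters \(o\notin\{x^{-1},x^{\prime}\}\).  Then there is an alternating function \(B\) on triples of distinct letters such that, on shapes of length \(1\),
\[Y(y,z;x;y^{\prime},z^{\prime})=B(x,y,z)+B(x^{-1},y^{\prime},z^{\prime})\textrm{.}\]
\end{lemma}
\begin{proof}
Adding (\ref{formula: split}) for a shape and for its conjugate, with the same \(o\), gives
\begin{multline*}
0=\left[Y(y,z;x;x^{\prime},o)+Y(z,y;x;x^{\prime},o)\right]\\+\left[Y(x^{-1},o;x^{\prime};y^{\prime},z^{\prime})+Y(x^{-1},o;x^{\prime};z^{\prime},y^{\prime})\right]\textrm{.}
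\end{multline*}
The first bracket does not involve \(y^{\prime}\) or \(z^{\prime}\), so the second does not depend on them.  We may therefore define
\[2B(x,y,z):=Y(y,z;x;y^{\prime},z^{\prime})+Y(y,z;x;z^{\prime},y^{\prime})\textrm{.}\]
Reversing the shapes in the first bracket, the identity becomes \(B(x^{-1},x^{\prime},o)+B(x^{\prime},x^{-1},o)=0\).  So \(B\) is antisymmetric in its first two arguments.  It is antisymmetric in its last two because \(Y\) is odd.  Finally,
\begin{multline*}
2B(x,y,z)+2B(x^{-1},y^{\prime},z^{\prime})\\=2Y(y,z;x;y^{\prime},z^{\prime})+Y(y,z;x;z^{\prime},y^{\prime})+Y(z,y;x;y^{\prime},z^{\prime})\textrm{,}
\end{multline*}
and the last two shapes are conjugate.
\end{proof}

\begin{lemma}
\label{lemma: correction}
There is a symmetric function \(h\), supported on the ports of length at most \(2\) and uniformly \(O(\varepsilon/n)\), such that \(t_{0}+h\) is balanced.
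\end{lemma}
\begin{proof}
We first measure how heavily \(t_{0}\) covers each edge of \(C\).  Suppose that \(a^{\circ}=b^{\circ}\), and that \(a\) and \(b\) do not read the same infinite word.  If \(i\geq 0\) is the largest number of letters on which \(\bar{a}\) and \(\bar{b}\) agree, then \(\{a-i,b-i\}\) is a port of length greater than \(i\).  Let \(c(a)\) be the sum over all such \(b\) of the value of \(t_{0}\) on this port.  Since \(t_{0}\) is symmetric,
\begin{equation}
\label{formula: cover}
\begin{split}
c(a)&=c(\overline{a+1})\textrm{,}\\
c(a)-\sum_{z}\deg_{t_{0}}(a,z)&=c(\bar{a})-\sum_{z}\deg_{t_{0}}(\bar{a},z)\textrm{;}
\end{split}
\end{equation}
the two sides of the second equation sum over the agreements which continue through the vertex of \(a\).  The number of \(b\) in the sum for \(c(a)\) is \((1\pm\eta)\nu_{1}-O(\nu_{2\ell+2})\).  The ports of length \(\ell\) which contribute are those containing one of \(a,a-1,\ldots,a-\ell+1\).  Hence
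\[u(a):=q+\ell(q-1)\Lambda-c(a)=O(\varepsilon)\textrm{.}\]
For each flag, let
\[\mu(a,z):=\frac{1}{q-1}\left(u(a)+\sum_{z^{\prime}}\deg_{t_{0}}(a,z^{\prime})\right)-\deg_{t_{0}}(a,z)\textrm{.}\]
Then \(\sum_{z}\mu(a,z)=u(a)\), and \(\mu=O(\varepsilon)\) by (\ref{formula: degree}).  By (\ref{formula: cover}), \(\deg_{t_{0}}+\mu\) takes the same value at \((a,z)\) and \((\bar{a},z)\).

Next we realize \(\mu\) by real weights on segments.  For such weights \(f\), let \(\deg_{f}(a,z)\) be the total weight of the segments which have \((a,z)\) as a flag.  Let \(f_{0}\) vanish on segments of length \(2\), and give the segment of length \(1\) with flags \((a,z)\) and \((\overline{a+1},z^{\prime})\) the weight
\[\frac{\mu(a,z)+\mu(\overline{a+1},z^{\prime})}{q-1}-\frac{u(a)}{(q-1)^{2}}\textrm{.}\]
Since \(u(a)=u(\overline{a+1})\), this is well defined, and \(\deg_{f_{0}}=\mu\).

We now arrange that conjugate shapes have the same total weight.  Weights \(f\) define a linear functional \(\Phi_{f}(Y):=\sum_{s}f(s)Y(s)\) on the odd functions, where \(Y(s)\) is the value of \(Y\) on the shape of the segment \(s\).  We want this functional to vanish.  If \(Y\) satisfies (\ref{formula: split}), then by Lemma~\ref{lemma: alternating},
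\[\Phi_{f_{0}}(Y)=\sum_{(a,z)}B(a^{\circ},\bar{a}^{\circ},z)\left(\deg_{t_{0}}+\mu\right)(a,z)-\sum_{(a,z)}B(a^{\circ},\bar{a}^{\circ},z)\deg_{t_{0}}(a,z)\textrm{.}\]
In the first sum, the flags \((a,z)\) and \((\bar{a},z)\) cancel.  In the second, each port contributes a multiple of \(B(x,y,z)+B(x,z,y)=0\).  Thus \(\Phi_{f_{0}}\) vanishes on the solutions of (\ref{formula: split}), so it is a linear combination of the functionals which define these equations.  The system (\ref{formula: split}) depends only on \(r\), and \(\Phi_{f_{0}}\) has norm \(O(\varepsilon n)\), so the coefficients may be chosen to be \(O(\varepsilon n)\).

Each of these functionals equals \(\Phi_{f}\), where \(f\) gives weight \(-1\) to a segment of length \(2\) of the given shape, and weight \(1\) to its two halves.  For this \(f\), the function \(\deg_{f}\) is \(1\) on two flags \((b,o)\) and \((\bar{b},o)\), and is zero elsewhere.  We spread each coefficient evenly over the \((1\pm\eta)\nu_{4}\) segments of the given shape, and subtract the result from \(f_{0}\).  This gives weights \(f_{1}=O(\varepsilon)\) such that conjugate shapes have the same total weight, and such that \(\deg_{t_{0}}+\deg_{f_{1}}\) takes the same value at \((a,z)\) and \((\bar{a},z)\).

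Finally, consider two conjugate shapes, with \(m\) and \(m^{\prime}\) segments respectively and common total weight \(U=O(\varepsilon n)\).  If segments \(s\) and \(s^{\prime}\) of these shapes correspond to \(\{p,p^{\ast}\}\), let
\[h(p)=h(p^{\ast}):=\frac{f_{1}(s)}{m^{\prime}}+\frac{f_{1}(s^{\prime})}{m}-\frac{U}{mm^{\prime}}=O(\varepsilon/n)\textrm{.}\]
The sum of this expression over \(s^{\prime}\) is \(f_{1}(s)\), and the sum over \(s\) is \(f_{1}(s^{\prime})\).  Hence \(\deg_{h}=\deg_{f_{1}}\), and \(t_{0}+h\) is balanced.
\end{proof}

\begin{lemma}
\label{lemma: decomposition}
The function \(t_{0}+h\) is the load of nonnegative weights on the triangles.
\end{lemma}
\begin{proof}
Call a triangle {\em regular} if its three ports have length \(\ell\).  A port \(\{a,b\}\) of length \(\ell\) is completed to a regular triangle by a cursor \(c\) such that \(c\) and \(\bar{a}\), and likewise \(\bar{c}\) and \(\bar{b}\), agree on \(\ell\) letters and no more.  This allows \((q-1)^{2}\) reduced words of length \(2\ell+2\) centred at \(c\).  So the port lies in \((1\pm\eta)(q-1)^{2}\nu_{2\ell+2}\) regular triangles.  We give each regular triangle the weight \(T/((1+\eta)(q-1)^{2}\nu_{2\ell+2})\).  The resulting load lies between \((1-2\eta)T\) and \(T\) on the ports of length \(\ell\), and is zero on the others.

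Let \(t^{\prime}\) be what remains of \(t_{0}+h\) after subtracting this load.  Then \(t^{\prime}\) is balanced, and
\begin{equation}
\label{formula: remainder}
t^{\prime}(p)\geq\frac{1-O(\varepsilon)}{\nu_{2}}\textrm{,}\qquad\deg_{t^{\prime}}(a,z)=1+O(\varepsilon)\textrm{.}
\end{equation}
Fix distinct letters \(x,y,z\), and let \(X_{1},X_{2},X_{3}\) be the sets of vertices of types \(\{x,y\}\), \(\{y,z\}\), \(\{z,x\}\).  Their sizes \(m_{1},m_{2},m_{3}\) are \((1\pm\eta)\nu_{2}\).  The ports between these sets form a complete tripartite graph, and each port belongs to exactly one such graph.  Since \(t^{\prime}\) is balanced, a vertex \(v\) has the same weighted degree \(\Delta(v)\) towards each of the other two sets.  It follows that \(Z:=\sum_{v\in X_{i}}\Delta(v)\) does not depend on \(i\).  To the triangle \((v_{1},v_{2},v_{3})\) we add the weight
\[\frac{t^{\prime}(v_{1}v_{2})}{m_{3}}+\frac{t^{\prime}(v_{2}v_{3})}{m_{1}}+\frac{t^{\prime}(v_{3}v_{1})}{m_{2}}-\frac{\Delta(v_{1})}{m_{2}m_{3}}-\frac{\Delta(v_{2})}{m_{1}m_{3}}-\frac{\Delta(v_{3})}{m_{1}m_{2}}+\frac{Z}{m_{1}m_{2}m_{3}}\textrm{.}\]
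The sum of this expression over \(v_{3}\) is \(t^{\prime}(v_{1}v_{2})\), and similarly for the other two ports, so the added load is \(t^{\prime}\).  By (\ref{formula: remainder}), the added weight is at least \((3-3+1-O(\varepsilon))/\nu_{2}^{2}\), which is positive.
\end{proof}

\begin{proposition}
\label{proposition: upper}
If \(w\) is equidistributed and \(n\) is large, then \(\ssql(w)\leq(1+O(\theta_{n}))L_{n}\).
\end{proposition}
\begin{proof}
By Lemmas~\ref{lemma: correction} and~\ref{lemma: decomposition}, we may apply Lemma~\ref{lemma: gluing} with \(t=t_{0}+h\).  There are \(2n(q-1)\) flags, and each port is counted in the degree of two of them.  Hence
\[\sum_{p}t(p)=n(q-1)(\Lambda+O(1))\textrm{,}\qquad\sum_{p}t(p)|p|\geq(1-\eta)\,n(q-1)\Lambda\ell\textrm{.}\]
So \(\ssql(w)\leq(1+O(1/\Lambda))\,n/(6\ell)\).  It remains to note that \(2\ell=(1-O(\theta_{n}))\log n/\log q\).
\end{proof}

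\section{Generic Words}
\label{section: generic}

We may now combine the three propositions.

\begin{theorem}
\label{theorem: generic}
For each \(r\geq 2\) there is a constant \(A\) with the following property.  Let \(w\) be a uniformly random cyclically reduced word of length \(n\) in the free group of rank \(r\).  With probability tending to \(1\) as \(n\rightarrow\infty\),
\[\left|\frac{\ssql(w)}{L_{n}}-1\right|\leq A\theta_{n}\textrm{,}\]
and, simultaneously for all nontrivial stable irreducible characters \(\psi\) of \(\mathrm{U}(N)\), \(\mathrm{O}(N)\) and \(\mathrm{Sp}(N)\),
\[\mathbb{E}_{w}[\psi]=O\left((\dim\psi)^{-(1-A\theta_{n})\,\ssql(w)}\right)\quad\textrm{as }N\rightarrow\infty\textrm{.}\]
\end{theorem}
\begin{proof}
By Proposition~\ref{proposition: lower}, Lemma~\ref{lemma: essential}, Lemma~\ref{lemma: equidistributed} and Proposition~\ref{proposition: upper}, with probability tending to \(1\),
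\[(1-O(\theta_{n}))L_{n}\leq\kappa(w)\leq\ssql(w)\leq(1+O(\theta_{n}))L_{n}\textrm{.}\]
Proposition~\ref{proposition: expansion} gives \(\beta(w,\psi)\geq\kappa(w)\) for every \(\psi\).
\end{proof}

\begin{theorem}
\label{theorem: commutator}
In the commutator model, with \(\psi\) running over all nontrivial stable irreducible characters of \(\mathrm{U}(N)\), both \(\inf_{\psi}\beta(w,\psi)/L_{n}\) and \(\ssql(w)/L_{n}\) tend to \(1\) in probability.
\end{theorem}
\begin{proof}
Both \(\inf_{\psi}\beta(w,\psi)\) and \(\ssql(w)\) are at least \(\kappa(w)\), to which Proposition~\ref{proposition: lower} applies.  Both are at most \(2\,\scl(w)\): the first because the infimum over polynomial characters equals \(2\,\scl(w)\) (\cite{MP1}; see \cite{PS}, Theorem~1.1), and the second by \cite{Wilton}, Lemma~10.9.  By \cite{CW}, \(2\,\scl(w)/L_{n}\) tends to \(1\) in probability for a uniformly random reduced word of even length \(n\) in \([F,F]\).  The same holds in the commutator model, since a positive proportion of these words are cyclically reduced.
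\end{proof}

\begin{example}
In each of the three families, \(|\Tr(g)|^{2}-1\) is a sum of stable irreducible characters of degree \(2\), where the trace is taken on \(V\).  So for a word as in Theorem~\ref{theorem: generic},
\[\mathbb{E}\left[\left|\Tr\,w(g_{1},\ldots,g_{r})\right|^{2}\right]=1+O\left(N^{-(2-O(\theta_{n}))L_{n}}\right)\textrm{.}\]
The exponent \(r-1\) of \cite{TaShma} gives an error \(O(N^{-2(r-1)})\) in the unitary case, whatever the length of the word.
\end{example}

\begin{example}
For some words the same lemmas give the conjectured decay with no loss.  Suppose that each pair of distinct letters is the type of exactly one vertex of \(C\), so that \(n=r(2r-1)\).  (For \(r=2\), the word \(x^{2}y^{2}xy^{-1}\) is of this kind.)  A reduced gluing then has no vertex of valence \(2\), so \(\kappa(w)\geq n/2-n/3=n/6\).  Every port has length \(1\) and lies in exactly one triangle, so Lemma~\ref{lemma: gluing} applies with equal weights, and \(\ssql(w)\leq n/6\).  Thus
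\[\beta(w,\psi)\geq\ssql(w)=\frac{r(2r-1)}{6}\]
for every nontrivial stable irreducible character of the three families.
\end{example}

\end{document}
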